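\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\title{Spectral flows of dilations of Fredholm contractions:\\ the optimal range of the index formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\DM}{{\mathbb D}}
\newcommand{\FM}{{\mathbb F}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\UM}{{\mathbb U}}
\newcommand{\WM}{{\mathbb W}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Ii}{{\cal I}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Zz}{{\cal Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\SF}{{\rm Sf}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
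\newcommand{\sgn}{{\rm sgn}}
\newcommand{\ess}{{\rm ess}}

\begin{document}

\maketitle

\begin{abstract}
The index of a Fredholm contraction, and its $\ZM_2$ index if it is odd symmetric, are computed as spectral flows associated to a unitary dilation. Essential unitarity of the operator and compactness of the perturbations along the path are both dropped. They are replaced by a bound on essential angles which is optimal for every Fredholm contraction and every dilation of it. An exact formula is given for paths beyond this bound, and the $\ZM_2$ spectral flow is extended to a complete homotopy invariant of families with values in $KO^{-2}$.
\end{abstract}

\vspace{1cm}

Let $T=\Pi^*U\Pi$ be a contraction with unitary dilation $U$, and set $F=2\,\Pi\Pi^*-\one$. Suppose that $T$ is essentially unitary. Then every path $F_s$ from $F$ to $U^*FU$ with $F_s-F$ compact has spectral flow $-\Ind(T)$, by a theorem of Phillips \cite{Phi2}. De Nittis and Schulz-Baldes \cite[Theorem~7]{DS} found the $\ZM_2$ counterpart: if $T$ and $U$ are odd symmetric and the path has a matching reflection symmetry, then the flow along its first half is equal to $\dim\Ker(T)$ modulo $2$. For a general Fredholm contraction the difference $U^*FU-F$ is not compact, so that there are no such paths. On the other hand, some restriction on the path is needed because loops can carry spectral flow. This paper determines how weak the restriction can be.

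\vspace{.2cm}

Several extensions of the two formulas are known. Doll and Schulz-Baldes \cite{DoS} expressed all $\ZM_2$-valued real index pairings as flows, under the assumption of compact commutators. Braverman and Haj Saeedi Sadegh \cite{BH} proved a Robbin--Salamon theorem for the flow of \cite{DS}. Spectral flows with values in real $K$-theory were constructed by Bourne, Carey, Lesch and Rennie \cite{BCLR}, and on Hilbert modules by Bourne, Carey, van den Dungen and Rennie \cite{BCDR}. These works relate the flow to the relative index of a Fredholm pair, whose difference need not be compact. Closest to the present question is a theorem of van den Dungen and Ronge \cite[Theorem~3.5]{DR} which extends a result of Lesch \cite{Les}. It shows that the integer flow is the relative index of the end points as long as the spectral projections at $0$ and at $s$ form a Fredholm pair for all $s$.

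\vspace{.2cm}

The answer given here depends on $T$ through one angle $\theta\in[0,\frac{\pi}{2})$, where $\cos\theta$ is the bottom of the essential spectrum of $|T|$. Distances along the path are measured by the essential angle $\delta\in[0,\pi]$ recalled in Section~\ref{sec-angle}. Theorem~\ref{theo-Z} in Section~\ref{sec-Z} proves the integer formula under a condition weaker than that of \cite{DR}. Theorem~\ref{theo-Z2} in Section~\ref{sec-Z2} proves the $\ZM_2$ formula for every odd symmetric Fredholm contraction, provided that
$$
\delta(F,F_s)\;<\;\pi\quad\mbox{for }s\in[0,\tfrac12]\;,
\qquad
\delta(F,F_{\frac12})\;<\;\pi-\theta\;.
$$
Here the dilation need not be odd symmetric, since the required reflection can be built from $T$ itself, up to a parity obstruction. Theorem~\ref{theo-sharp} in Section~\ref{sec-sharp} shows that the bounds are optimal for each single pair $(T,U)$. In particular, the shortest path on which either formula fails has essential length exactly $2\pi-2\theta$. Moreover, the criterion of \cite{DR} suffices for the $\ZM_2$ formula only if $T$ is essentially unitary. Section~\ref{sec-fam} then removes all restrictions on the path, at the price of a correction to $T$. It also shows that reflection symmetric paths and odd symmetric Fredholm operators have the same homotopy classification over every finite CW complex.

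\section{Essential angles between self-adjoint Fredholm operators}
\label{sec-angle}

Hilbert spaces are complex and separable, and operators are bounded. The quotient map onto the Calkin algebra is denoted by $q$, and $\|A\|_\ess=\|q(A)\|$. Set $\gamma(A)=\|q(A)^{-1}\|^{-1}$ if $A$ is Fredholm, and $\gamma(A)=0$ otherwise. For self-adjoint $A$ this is the distance from $0$ to the essential spectrum. A contraction $T$ is essentially unitary if and only if $\gamma(T)=1$.

\vspace{.2cm}

A path is a norm continuous map $s\in[0,1]\mapsto F_s$ into the set $\SM\FM(\Hh)$ of self-adjoint Fredholm operators. Its spectral flow is that of \cite{Phi1}, with the conventions of \cite{DS}. Thus one chooses a partition $(s_n)$ and $a_n<0<b_n$ such that $\chi_{(a_n,b_n]}(F_s)$ is continuous and of finite rank on $[s_{n-1},s_n]$, and sets
\begin{equation}
\label{eq-sf}
\SF(F_s)\;=\;\sum_n\Big({\rm rank}\,\chi_{(a_n,0]}(F_{s_{n-1}})\,-\,{\rm rank}\,\chi_{(a_n,0]}(F_{s_n})\Big)\;.
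\end{equation}
It is additive under concatenation and direct sums, and invariant under homotopies with fixed end points \cite{Phi1}.

\vspace{.2cm}

Let $R$ be a quaternionic structure, that is, an anti-unitary with $R^2=-\one$. A path is called {\it $R$-symmetric} if $F_{1-s}=RF_sR^{-1}$. Its $\ZM_2$ spectral flow \cite{DS} is
$$
\SF_2(F_s)\;=\;\SF(s\in[0,\tfrac12]\mapsto F_s)\;\;{\rm mod}\;2\;.
$$
Since $x\perp Rx$ for all $x$, finite dimensional $R$-invariant subspaces have even dimension. By \eqref{eq-sf}, a path of operators each of which commutes with some quaternionic structure therefore has even flow. This applies to the path traced out by the midpoints $F_{\frac12}$ during a homotopy of symmetric paths. Hence $\SF_2$ is invariant under such homotopies if $F_0$ is kept fixed, even when $R$ varies.

\vspace{.2cm}

Self-adjoint unitaries will be called involutions. For involutions $a,b$ in the Calkin algebra set $d(a,b)=2\arcsin(\frac12\|a-b\|)\in[0,\pi]$. The {\it essential angle} between $G,G'\in\SM\FM(\Hh)$ is
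$$
\delta(G,G')\;=\;d\big(\sgn\, q(G),\,\sgn\, q(G')\big)\;=\;2\arcsin\big\|\chi_{(0,\infty)}(G)-\chi_{(0,\infty)}(G')\big\|_\ess\;.
$$
It vanishes if $G-G'$ is compact. It is smaller than $\pi$ if and only if the two spectral projections form a Fredholm pair \cite[Proposition~3.1]{ASS}. The {\it essential length} of a path is the supremum of $\sum_n\delta(F_{s_{n-1}},F_{s_n})$ over all partitions. The next lemma collects standard facts on the geometry of projections, see \cite{PR,Bro,And}.

\begin{lemma}
\label{lem-angle}
The function $d$ is a metric. If $d(a,b)<\pi$ and $\lambda,\mu\in[0,1]$, then:

\noindent {\rm (i)} The elements $m_\lambda=a(ab)^\lambda$, defined with the principal branch, are involutions with $m_0=a$, $m_1=b$ and $d(m_\lambda,m_\mu)=|\lambda-\mu|\,d(a,b)$.

\noindent {\rm (ii)} The element $(1-\lambda)a+\lambda b$ is invertible. Its sign $l_\lambda$ satisfies $l_{\frac12}=m_{\frac12}$, and both $d(l_\lambda,l_\mu)$ and $d(l_\lambda,m_\mu)$ are at most $d(a,b)$.
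\end{lemma}

\noindent {\bf Proof.} In a faithful representation, $d(a,b)$ is the supremum over unit vectors $x$ of the spherical distance from $ax$ to $bx$. This gives the triangle inequality. Set $u=ab$. As $\|a-b\|=\|\one-u\|$, the number $d(a,b)$ is the largest $|\psi|\leq\pi$ with $e^{\imath\psi}\in\sigma(u)$. Now (i) follows from $aua=u^*$ and $m_\lambda m_\mu=u^{\mu-\lambda}$.

Next, $(1-\lambda)a+\lambda b=a(1-\lambda+\lambda u)$ is invertible because $-1\notin\sigma(u)$. Its sign is $a\,h_\lambda(u)$, where $h_\lambda(z)$ is the phase of $1-\lambda+\lambda z$. The argument of $h_\lambda(e^{\imath\psi})$ lies between $0$ and $\psi$, and equals $\frac{\psi}{2}$ for $\lambda=\frac12$. Since $l_\lambda l_\mu=h_\lambda(u)^*h_\mu(u)$ and $l_\lambda m_\mu=h_\lambda(u)^*u^\mu$, this proves (ii).
\hfill $\Box$

\vspace{.2cm}

For $\epsilon>0$ let $\varphi_\epsilon(x)=\max\{-1,\min\{1,x/\epsilon\}\}$. Then $q(\varphi_\epsilon(G))=\sgn\,q(G)$ whenever $\epsilon\leq\gamma(G)$. On a compact subset of $\SM\FM(\Hh)$ one such $\epsilon$ serves for all $G$, and it is then dropped from the notation.

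\begin{lemma}
\label{lem-ball}
Let $C\in\SM\FM(\Hh)$. Two paths with the same end points which lie in $\{G\,|\,\delta(G,C)<\pi\}$ are homotopic in $\SM\FM(\Hh)$ with fixed end points. If both are $R$-symmetric and $C$ commutes with $R$, the homotopy consists of $R$-symmetric paths. It can be chosen to depend continuously on a parameter in a compact space.
\end{lemma}

\noindent {\bf Proof.} For $G$ on one of the two paths, let $r\in[0,1]\mapsto H_r(G)$ run linearly from $G$ to $\varphi(G)$ and then linearly to $\varphi(C)$. The first segment is Fredholm by spectral calculus, and the second by Lemma~\ref{lem-angle}(ii). Given one of the paths $G_s$ and $t\in[0,1]$, form a new path by traversing on the three thirds of $[0,1]$
$$
r\in[0,t]\mapsto H_r(G_0)\;,\qquad s\in[0,1]\mapsto H_t(G_s)\;,\qquad r\in[0,t]\mapsto H_{t-r}(G_1)\;.
$$
For $t=0$ this is a reparametrization of $G_s$. For $t=1$ it depends only on $G_0$, $G_1$ and $C$. The construction is continuous in all data, and $H_r(RGR^{-1})=RH_r(G)R^{-1}$ if $C$ commutes with $R$.
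\hfill $\Box$

\section{Dilation of a Fredholm contraction and its admissible paths}
\label{sec-Z}

From now on $T$ is a contraction on $\Kk$, $\Pi:\Kk\to\Hh$ is an isometry, and $U$ is a unitary on $\Hh$ with $T=\Pi^*U\Pi$. Both $\Kk$ and $\Hh\ominus\Pi\Kk$ are assumed to be infinite dimensional. Set
$$
P=\Pi\Pi^*\;,\quad P'=U^*PU\;,\quad F=2P-\one\;,\quad F'=2P'-\one\;,\quad \theta=\arccos\gamma(T)\in[0,\tfrac{\pi}{2}]\;.
$$
Thus $T$ is Fredholm if and only if $\theta<\frac{\pi}{2}$, and essentially unitary if and only if $\theta=0$. As in \cite{Kat,ASS}, the operators $M=\frac12(F+F')$ and $D=\frac12(F-F')$ satisfy
$$
M^2+D^2\;=\;\one\;,\qquad MD\;=\;-DM\;.
$$
The straight line from $F$ to $F'$ is $L_s=M+(1-2s)D$. Its flow follows from the usual computation for a pair of projections, which is included in order to identify the role of $\theta$.

\begin{proposi}
\label{prop-line}
One has $\gamma(M)=\gamma(T)$ and $\delta(F,F')=2\theta$. All $L_s$ are Fredholm if and only if $T$ is Fredholm, and then
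$$
\SF(L_s)\;=\;-\,\Ind(T)\;,\qquad \SF(s\in[0,\tfrac12]\mapsto L_s)\;=\;-\dim\Ker(T)\;.
$$
\end{proposi}

\noindent {\bf Proof.} The square of $M=P+P'-\one$ commutes with $P$ and $P'$, and
$$
M^2P\;=\;\Pi\,T^*T\,\Pi^*\;,\qquad M^2P'\;=\;U^*\Pi\,TT^*\,\Pi^*U\;.
$$
Let $0<c\leq1$. If $q(M)^2\geq c$, it follows that $q(T^*T)\geq c$ and $q(TT^*)\geq c$. Conversely, assume these two bounds and let $e=\chi_{[0,c)}(q(M)^2)$ in a faithful representation. Then $q(P)e=q(P')e=0$, so that $q(M)e=-e$. As $c\leq 1$, this forces $e=0$. Hence $\gamma(M)=\gamma(T)$, and $\|D\|_\ess=\sin\theta$, which means $\delta(F,F')=2\theta$.

The claim on the Fredholm property follows from $L_s^2\geq M^2$ and $L_{\frac12}=M$. If $T$ is Fredholm, the same bound shows that $L_s$ is invertible on the invariant subspace $\Ker(M)^\perp$. Finally, $\Ker(M)$ is the sum of
$$
\Ker(D-\one)=\Ran(P)\cap\Ker(P')=\Pi\,\Ker(T)\;,\qquad \Ker(D+\one)=U^*\Pi\,\Ker(T^*)\;,
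$$
on which $L_s$ equals $1-2s$ and $2s-1$ respectively. Both flows can now be read off from \eqref{eq-sf}.
\hfill $\Box$

\begin{defini}
\label{def-adm}
Let $T$ be Fredholm. A path from $F$ to $F'$ is admissible at $t\in[0,1]$ if
\begin{align}
&\delta(F,F_s)<\pi\;\mbox{ for }s\in[0,t]\;,\qquad \delta(F_s,F')<\pi\;\mbox{ for }s\in[t,1]\;,
\label{eq-A1}\\
&\delta(F,F_t)+\delta(F_t,F')\;<\;2\pi-2\theta\;.
\label{eq-A2}
\end{align}
\end{defini}

Condition \eqref{eq-A2} says that the triangle with vertices $F$, $F_t$, $F'$ has perimeter less than $2\pi$. For $t=1$ it holds automatically, and \eqref{eq-A1} is then the hypothesis of \cite{DR}.

\begin{proposi}
\label{prop-hom}
A path that is admissible at some $t$ is homotopic to $L_s$ with fixed end points. If it is $R$-symmetric and admissible at $\frac12$, the homotopy consists of $R$-symmetric paths and can be chosen to depend continuously on a parameter in a compact space.
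\end{proposi}

\noindent {\bf Proof.} After a reparametrization one may assume $t=\frac12$. Set $\alpha=\delta(F,F_t)$ and $\beta=\delta(F_t,F')$. Consider the path running linearly from $F$ to $\varphi(F_t)$ and then linearly to $F_t$. By Lemma~\ref{lem-angle}(ii) it stays within the angle $\alpha$ of $F$. By \eqref{eq-A1} and Lemma~\ref{lem-ball} with $C=F$, it may replace the first half of the given path. In the same way the second half is replaced by a path within the angle $\beta$ of $F'$.

Since $\alpha,\beta<\pi$ and $\alpha+\beta+2\theta<2\pi$, there is a $\lambda\in[0,1]$ with
$$
\alpha+2\theta\lambda\;<\;\pi\;,\qquad \beta+2\theta(1-\lambda)\;<\;\pi\;.
$$
Let $C$ be a self-adjoint lift of the involution $m_\lambda$ associated to $a=q(F)$ and $b=q(F')$. By Lemma~\ref{lem-angle}(i) and the triangle inequality, the new path lies in $\{G\,|\,\delta(G,C)<\pi\}$. So does $L_s$, because $\delta(L_s,C)\leq2\theta<\pi$ by Lemma~\ref{lem-angle}(ii). Now Lemma~\ref{lem-ball} applies.

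In the symmetric case, the first step is carried out on $[0,\frac12]$ and then reflected. Furthermore $\alpha=\beta<\pi-\theta$, so that one can take $\lambda=\frac12$. As $\sgn\,q(M)=m_{\frac12}$, the second step works with $C=M$, which commutes with $R$. No choices other than that of $\epsilon$ are then involved, and this gives the continuity in parameters.
\hfill $\Box$

\vspace{.2cm}

Propositions~\ref{prop-line} and \ref{prop-hom} together prove the first index formula.

\begin{theo}
\label{theo-Z}
Let $U$ be a unitary dilation of a Fredholm contraction $T$. Every path from $F$ to $U^*FU$ that is admissible at some $t$ satisfies $\SF(F_s)=-\,\Ind(T)$.
\end{theo}

\noindent {\bf Remark} If \eqref{eq-A1} holds with $t=\frac12$ and $\alpha,\beta<\pi-\theta$, the above homotopy is built from $F$, $F'$ and $F_s$ by odd continuous functions and real linear combinations only. It thus exists in any unital C$^*$-algebra with a closed ideal in place of the compacts, with $2\theta=\delta(F,F')<\pi$. It also preserves all commutation and anti-commutation relations of the path with unitary or anti-unitary operators. Any homotopy invariant flow, such as those of \cite{Phi2,BCLR,BCDR}, therefore takes the same value on such a path as on the straight line.
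\hfill $\diamond$

\section{Reflections of a dilation and their $\ZM_2$ spectral flow}
\label{sec-Z2}

Let $\Ii$ be a quaternionic structure on $\Kk$ and set $A^\tau=\Ii A^*\Ii^{-1}$. This is a linear anti-automorphism. An operator $T$ is odd symmetric if $T^\tau=T$. If it is also Fredholm, $\Ind_2(T)=\dim\Ker(T)\;{\rm mod}\;2$ is a homotopy invariant \cite{AS,Sch}. In the notation of \cite{DS}, $\Ii=I^*{\cal C}$ and $A^\tau=I^*A^tI$.

\begin{defini}
A reflection of the dilation $U$ is a quaternionic structure $R$ on $\Hh$ such that $R\,\Pi=U^*\Pi\,\Ii$.
\end{defini}

A reflection maps $\Ran(P)$ onto $\Ran(P')$, so that $RFR^{-1}=F'$. Suppose that the dilation is odd symmetric, namely $\Ii$ extends to $\Hh$ with $\Ii\Pi=\Pi\Ii$ and $U^\tau=U$. Then $R_U=U^*\Ii$ is a reflection, and $R_U$-symmetry of a path is exactly the symmetry imposed in \cite{DS}. The following shows that this assumption on $U$ is not needed.

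\begin{lemma}
\label{lem-refl}
Let $U$ be any unitary dilation of an odd symmetric contraction $T$, and let $\Nn=(\Pi\Kk+U^*\Pi\Kk)^\perp$. There is a reflection of $U$ if and only if $\dim\Nn$ is even or infinite. In the remaining case there is one for $U\oplus1$ on $\Hh\oplus\CM$.
\end{lemma}

\noindent {\bf Proof.} Because $R^2=\Ii^2=-\one$, any reflection satisfies
$$
R(\Pi x+U^*\Pi y)\;=\;U^*\Pi\,\Ii x+\Pi\,\Ii y\;,\qquad x,y\in\Kk\;.
$$
Hence it leaves $\Nn$ invariant, and the condition is necessary. Conversely, one has
$$
\|\Pi x+U^*\Pi y\|^2\;=\;\|x\|^2+\|y\|^2+2\,\Re e\,\langle Tx,y\rangle\;,
$$
and $T\Ii=\Ii T^*$ gives $\langle T\Ii y,\Ii x\rangle=\langle Tx,y\rangle$. The above formula for $R$ thus defines an anti-linear isometry of $\Nn^\perp$ with square $-\one$. It remains to add any quaternionic structure on $\Nn$.
\hfill $\Box$

\begin{theo}
\label{theo-Z2}
Let $T$ be an odd symmetric Fredholm contraction, $U$ a unitary dilation of $T$ and $R$ any reflection of $U$. Let $F_s$ be an $R$-symmetric path with $F_0=F$ such that
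\begin{equation}
\label{eq-cond2}
\delta(F,F_s)\;<\;\pi\quad\mbox{for }s\in[0,\tfrac12]\;,
\qquad
\delta(F,F_{\frac12})\;<\;\pi-\theta\;.
\end{equation}
Then $\SF_2(F_s)=\Ind_2(T)$.
\end{theo}

\noindent {\bf Proof.} By symmetry $\delta(F_{1-s},F')=\delta(F_s,F)$, so that \eqref{eq-cond2} is admissibility at $\frac12$. By Proposition~\ref{prop-hom} the path is homotopic to $L_s$ through $R$-symmetric paths. This leaves $\SF_2$ unchanged, and $\SF_2(L_s)=\Ind_2(T)$ by Proposition~\ref{prop-line}.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Remark} The theorem of \cite{DS} is the case $\theta=0$, $R=R_U$ and $F_s-F$ compact. Every symmetric path has $\delta(F,F_{\frac12})\geq\theta$ by the triangle inequality, and $L_s$ gives equality. The angle at the midpoint is thus confined by \eqref{eq-cond2} to the interval $[\theta,\pi-\theta)$, which is non-empty precisely if $T$ is Fredholm.
\hfill $\diamond$

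\vspace{.2cm}

Here are two sufficient conditions. The second one does not refer to spectral projections.

\begin{coro}
\label{coro-norm}
Let $T$ be Fredholm. The conclusion of Theorem~\ref{theo-Z}, and for $R$-symmetric paths that of Theorem~\ref{theo-Z2}, holds under either of the following assumptions.

\noindent {\rm (i)} The essential length of the path is less than $2\pi-2\theta$.

\noindent {\rm (ii)} For $s\leq\frac12$ one has
\begin{equation}
\label{eq-norm}
\|F_s-F\|_\ess^2\;<\;1+2\,\gamma(T)\,\gamma(F_s)+\gamma(F_s)^2\;,
\end{equation}
and for $s\geq\frac12$ the same holds with $F'$ in place of $F$.
\end{coro}

In particular, the essential distance to the respective end point may always be as large as $1$. For paths with essential spectrum $\{-1,1\}$, any distance below $\sqrt{2+2\gamma(T)}$ is allowed.

\vspace{.2cm}

\noindent {\bf Proof.} In case (i), cut the path at a point $t$ into two pieces of equal length, with $t=\frac12$ in the symmetric case. Both are shorter than $\pi-\theta$, so the path is admissible at $t$.

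In case (ii) it suffices to show that \eqref{eq-norm} implies $\delta(F,F_s)<\pi-\theta$. Set $f=q(F)$, $h=q(F_s)$, $j=\sgn\,h$ and $g=\gamma(F_s)$, and suppose that $\delta=d(f,j)\geq\pi-\theta$. The element $c=\frac12(fj+jf)$ commutes with $j$, and its spectrum contains $\cos\delta\leq-\gamma(T)$. In a faithful representation there are hence a sign and unit vectors $x_n$ with $jx_n=\pm x_n$ and $(c-\cos\delta)x_n\to0$. The vectors $y_n=|h|x_n$ also satisfy $jy_n=\pm y_n$, so that $\langle hx_n,fx_n\rangle=\langle y_n,cx_n\rangle$. As $|h|\geq g$,
$$
\|(h-f)x_n\|^2\;=\;\|y_n\|^2+1-2\cos\delta\,\langle y_n,x_n\rangle+o(1)\;\geq\;g^2+1+2\,\gamma(T)\,g+o(1)\;.
$$
This contradicts \eqref{eq-norm}.
\hfill $\Box$

\section{Paths for which the index formulas fail}
\label{sec-sharp}

This section shows that the constants above cannot be improved for any operator or any dilation. All paths in the following theorem consist of contractions with essential spectrum $\{-1,1\}$, as in \cite{DS}.

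\begin{theo}
\label{theo-sharp}
Let $U$ be any unitary dilation of a Fredholm contraction $T$.

\noindent {\rm (i)} For every $k\in\ZM$ there is a path from $F$ to $F'$ with $\SF(F_s)=k$ and
\begin{equation}
\label{eq-lip}
\delta(F_s,F_t)\;\leq\;(2\pi-2\theta)\,|s-t|\;.
\end{equation}

\noindent {\rm (ii)} If $T$ is odd symmetric and $R$ is a reflection of $U$, there is an $R$-symmetric path from $F$ to $F'$ which satisfies \eqref{eq-lip} and $\SF_2(F_s)\neq\Ind_2(T)$.

\noindent {\rm (iii)} If, moreover, $T$ is not essentially unitary, there is an $R$-symmetric path from $F$ to $F'$ with $\delta(F,F_s)<\pi$ for all $s\in[0,1]$ and $\SF_2(F_s)\neq\Ind_2(T)$.
\end{theo}

By \eqref{eq-lip}, the path in (ii) has $\delta(F,F_s)<\pi-\theta$ for all $s<\frac12$, and $\delta(F,F_{\frac12})\leq\pi-\theta$. It thus misses \eqref{eq-cond2} only by an equality at the midpoint. The paths in (i) with $k\neq-\Ind(T)$ miss admissibility at $\frac12$ in the same way. Item (iii) shows that the criterion of \cite{DR} does not carry over to the $\ZM_2$ flow unless $\theta=0$.

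\vspace{.2cm}

The proof alters the shortest path from $F$ to $F'$ on a subspace where the angle $2\theta$ is attained. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with $\sigma_2$ the imaginary one, and set
$$
B^\pm\;=\;\cos\theta\,\sigma_3\,\pm\,\sin\theta\,\sigma_2\;.
$$

\begin{lemma}
\label{lem-model}
There is a closed subspace $\Ee\cong\Ee_1\otimes\CM^2$ of $\Hh$, with $\Ee_1$ infinite dimensional, such that $F-B^+$ and $F'-B^-$ are compact as maps from $\Ee$ to $\Hh$. If a reflection $R$ is given, one can arrange that $\Ee_1$ is $R$-invariant and that $R$ acts on $\Ee$ as its restriction to $\Ee_1$ tensored with complex conjugation.
\end{lemma}

\noindent {\bf Proof.} The proof is written with $R$. If there is no reflection, all mention of it is to be omitted. Note that $R$ commutes with $M$ and anti-commutes with $D$. It suffices to find an infinite dimensional $R$-invariant subspace $\Ee_1$ and an isometry $S:\Ee_1\to\Ee_1^\perp$ commuting with $R$, such that $M-\cos\theta\,\sigma_3$ and $D-\sin\theta\,\sigma_2$ are compact on $\Ee=\Ee_1\oplus S\Ee_1$. Here $(x,y)\in\Ee_1\otimes\CM^2$ is identified with $x+Sy$.

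If $\theta=0$, then $D$ is compact and $q(M)=q(F)$. Let $\Ee_1$ be the positive spectral subspace of $M$. Both it and the negative spectral subspace have infinite orthonormal bases of the form $(e_n,Re_n)_{n\geq1}$. Let $S$ map the first basis to the second.

Now let $\theta>0$, so that $0<\cos\theta<1$. The operator $S=-\imath\,\sgn(D)$ commutes with $R$ and anti-commutes with $M$. Since $D^2=\one-M^2$, it maps $\Ran\,\chi_{(0,1)}(M)$ unitarily onto $\Ran\,\chi_{(-1,0)}(M)$. Together with $\gamma(M)=\cos\theta$ this shows that $\cos\theta$ lies in the essential spectrum of $M$. One can therefore choose inductively unit vectors $e_n\in\Ran\,\chi_{(0,1)}(M)$, orthogonal to $e_k$ and $Re_k$ for $k<n$, with $\|(M-\cos\theta)e_n\|\leq2^{-n}$. Let $\Ee_1$ be spanned by the orthonormal system $(e_n,Re_n)_{n\geq1}$. Then $M-\cos\theta$ is compact on $\Ee_1$. By polynomial approximation, so is $|D|-\sin\theta=(\one-M^2)^{\frac12}-\sin\theta$. The claim now follows from $MS=-SM$, $D=\imath S|D|$ and $DS=-\imath|D|$.
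\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-sharp}.} {\it Reduction to $\Ee$.} Let $m_s$ be the path of Lemma~\ref{lem-angle}(i) from $q(F)$ to $q(F')$, and let $\Gamma_s$ be a continuous self-adjoint lift of it. Conjugation by $R$ exchanges $q(F)$ and $q(F')$, and hence $m_s$ and $m_{1-s}$. In the symmetric case one can thus make $\Gamma_s$ symmetric by averaging it with $R\Gamma_{1-s}R^{-1}$. By Lemma~\ref{lem-model} the projection onto $\Ee$ commutes modulo compacts with $F$ and $F'$, and therefore with $\Gamma_s$. Let $\Gamma_s^\perp$ be the compression of $\Gamma_s$ to $\Ee^\perp$. Given a path $B_s$ on $\Ee$ from $B^+$ to $B^-$ with $B_s^2-\one$ compact, set
$$
F_s[B]\;=\;(B_s\oplus\Gamma^\perp_s)+(1-s)K+sK'\;,\qquad
K=F-(B^+\oplus\Gamma_0^\perp)\;,\quad K'=F'-(B^-\oplus\Gamma_1^\perp)\;.
$$
The operators $K$ and $K'$ are compact and independent of $B$. This path joins $F$ to $F'$, it is $R$-symmetric if $B_s$ is, and
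\begin{equation}
\label{eq-max}
\delta(F_s[B],F_t[B])\;\leq\;\max\{\delta(B_s,B_t),\,2\theta|s-t|\}\;.
\end{equation}
Applying $\varphi_1$ turns it into a path of contractions without changing end points, angles or flows.

Now scale $K$ and $K'$ linearly to $0$. The resulting motion of the end points does not depend on $B$. In the symmetric case the motion of the midpoint commutes with $R$ and has even flow. Hence $\SF(F_s[B])-\SF(B_s)$ and $\SF_2(F_s[B])-\SF_2(B_s)$ are independent of $B$. To evaluate them, take $B_s=\cos\psi\,\sigma_3+\sin\psi\,\sigma_2$ with $\psi=(1-2s)\theta$. This path is invertible, and $F_s[B]$ has length $2\theta<2\pi-2\theta$ by \eqref{eq-max}. Thus Corollary~\ref{coro-norm}(i) gives, for all $B$,
\begin{equation}
\label{eq-defect}
\SF(F_s[B])\;=\;\SF(B_s)-\Ind(T)\;,\qquad \SF_2(F_s[B])\;=\;\SF_2(B_s)+\Ind_2(T)\;.
\end{equation}

{\it Proof of {\rm (i)}.} For an essentially unitary $V$ on $\Ee_1$ set
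$$
G_V\;=\;\Re e(V)\otimes\sigma_3\,+\,\Im m(V)\otimes\sigma_1\;.
$$
This self-adjoint operator anti-commutes with $\sigma_2$. Its square is $V^*V$ on the eigenspace $\sigma_2=1$ and $VV^*$ on the eigenspace $\sigma_2=-1$. With $\psi=\theta+(2\pi-2\theta)s$, define
$$
B_s\;=\;
\begin{cases}
\sin\psi\,\sigma_2+\cos\psi\,G_V\;, & \psi\in[\frac{\pi}{2},\frac{3\pi}{2}]\;,\\
\sin\psi\,\sigma_2+\cos\psi\,\sigma_3\;, & \mbox{otherwise}\;.
\end{cases}
$$
The middle part is modelled on the periodicity map of \cite{AS}. The path is continuous and joins $B^+$ to $B^-$. On each of its three pieces $q(B_s)$ is a rotation by $\psi$ in the plane of two anti-commuting involutions, so that \eqref{eq-lip} follows from \eqref{eq-max}. The outer pieces are invertible. The middle piece is invertible on $\Ker(G_V)^\perp$, and on $\Ker(G_V)\cong\Ker(V)\oplus\Ker(V^*)$ it equals $\sin\psi\oplus(-\sin\psi)$. Consequently
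$$
\SF(B_s)\;=\;-\,\Ind(V)\;,\qquad \SF(s\in[0,\tfrac12]\mapsto B_s)\;=\;-\dim\Ker(V)\;.
$$
Powers of a unilateral shift and of its adjoint realize every index, and (i) follows from \eqref{eq-defect}.

\vspace{.1cm}

{\it Proof of {\rm (ii)}.} In an orthonormal basis $(e_n,Re_n)_{n\geq1}$ of $\Ee_1$, define $Ve_1=0$, $Ve_{n+1}=e_n$ and $VRe_n=Re_{n+1}$. Then $RV^*R^{-1}=V$, so that $\Re e(V)$, $\Im m(V)$ and $G_V$ commute with $R$. As $\sigma_2$ anti-commutes with $R$, the above path $B_s$ is $R$-symmetric. It has $\SF_2(B_s)=\dim\Ker(V)=1$, and \eqref{eq-defect} applies.

\vspace{.1cm}

{\it Proof of {\rm (iii)}.} Keep this $V$, and let $N$ be a rank one partial isometry from $\Ker(V)$ onto $\Ker(V^*)$. Then $V+N$ is unitary. Let $V_r$ run from $\one$ to $V+N$ through unitaries, and then linearly to $V$. The $V_r$ are not required to have any symmetry. On $[0,\frac12]$ let $B_s$ first follow $\cos\psi\,\sigma_3+\sin\psi\,\sigma_2$ from $\psi=\theta$ to $\psi=0$, and then $G_{V_r}$ from $G_\one=\sigma_3$ to $G_V$. Since $G_V$ commutes with $R$, this extends to an $R$-symmetric path. The first half is invertible except at its end, where one positive and one negative eigenvalue reach $0$. Hence $\SF_2(B_s)=1$.

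During the rotation $\delta(B^\pm,B_s)\leq2\theta$. Afterwards,
$$
\delta(B^\pm,G_{V_r})\;\leq\;\delta(B^\pm,\pm\sigma_2)+\delta(\pm\sigma_2,G_{V_r})\;=\;(\tfrac{\pi}{2}-\theta)+\tfrac{\pi}{2}\;.
$$
By symmetry the same bounds hold on the second half. Thus \eqref{eq-max} gives $\delta(F,F_s[B])\leq\max\{2\theta,\pi-\theta\}$ for all $s$, and this is less than $\pi$ because $0<\theta<\frac{\pi}{2}$.
\hfill $\Box$

\begin{coro}
Let $T$ be Fredholm. The minimal essential length of a path from $F$ to $F'$ with spectral flow $k$ is $2\theta$ if $k=-\Ind(T)$, and $2\pi-2\theta$ otherwise. The same holds for $R$-symmetric paths with $\SF_2$ and $\Ind_2(T)$. Furthermore, for every $g\in(0,1]$ each formula fails for some path with $\min_s\gamma(F_s)=g$ which satisfies the conditions of Corollary~\ref{coro-norm}{\rm (ii)} with $\leq$ in place of $<$.
\end{coro}

\noindent {\bf Proof.} The lower bounds are $\delta(F,F')=2\theta$ and Corollary~\ref{coro-norm}(i). They are attained by the paths of the last proof. For the final claim take $F_s$ from Theorem~\ref{theo-sharp}(i) or (ii). Go linearly from $F$ to $gF$, then along $gF_s$, and then linearly from $gF'$ to $F'$, with a symmetric parametrization. The flows are unchanged. On the first segment the distance to $F$ is less than $1$, and for $s\leq\frac12$
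$$
\|gF_s-F\|_\ess^2\;=\;1+g^2-2g\cos\delta(F,F_s)\;\leq\;1+g^2+2g\,\gamma(T)\;.
$$
The second half is treated alike.
\hfill $\Box$

\section{Arbitrary paths and families of odd symmetric dilations}
\label{sec-fam}

Without a bound on the path, the flow is still the index of a compression, once $U$ is corrected by the parallel transport along the path. The transport is the usual one for projections \cite{Kat}, lifted from the Calkin algebra.

\begin{lemma}
\label{lem-transport}
Let $X$ be compact and let $(x,s)\in X\times[0,1]\mapsto F_{x,s}\in\SM\FM(\Hh)$ be continuous with $F_{x,0}=F$. There is a continuous family of unitaries $W_{x,s}$ with $W_{x,0}=\one$ and $q(W_{x,s}FW_{x,s}^*)=\sgn\,q(F_{x,s})$.
\end{lemma}

\noindent {\bf Proof.} Suppress $x$, and set $J_s=\varphi(F_s)$ and $j_s=q(J_s)$. Choose a partition such that $\|J_s-J_{s_n}\|<2$ for $s\in[s_n,s_{n+1}]$, uniformly in $x$. On this interval $Y_s=\one+\frac12(J_s-J_{s_n})J_{s_n}$ is invertible, $Y_{s_n}=\one$, and $q(Y_s)j_{s_n}=j_sq(Y_s)$. The last relation passes to the phase of $Y_s$. Define inductively $W_s=Y_s|Y_s|^{-1}W_{s_n}$.
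\hfill $\Box$

\vspace{.2cm}

Part (i) of the next result is a form of the classical description of the spectral flow by an index, see \cite{BW}. It is stated for comparison with (ii).

\begin{theo}
\label{theo-exact}
Let $U$ be a unitary dilation of any contraction, Fredholm or not. Let $F_s$ be any path from $F$ to $F'$, with $W_s$ as in Lemma~\ref{lem-transport}.

\noindent {\rm (i)} The operator $\Pi^*UW_1\Pi$ is essentially unitary, and $\SF(F_s)=-\,\Ind(\Pi^*UW_1\Pi)$.

\noindent {\rm (ii)} If $U$ is odd symmetric and the path is $R_U$-symmetric, then $\Pi^*W_{\frac12}^\tau UW_{\frac12}\Pi$ is essentially unitary and odd symmetric, and
$$
\SF_2(F_s)\;=\;\Ind_2\big(\Pi^*\,W_{\frac12}^\tau\,U\,W_{\frac12}\,\Pi\big)\;.
$$
\end{theo}

\noindent {\bf Proof.} The path $W_s^*F_sW_s$ has the same flow as $F_s$ by \eqref{eq-sf}, and it is at angle $0$ from $F$. It ends at $(UW_1)^*F(UW_1)$. Thus (i) follows from Proposition~\ref{prop-line} and Theorem~\ref{theo-Z}, applied to $UW_1$.

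For (ii) and later use, let $t\in[0,\frac12]$ and set
\begin{equation}
\label{eq-deform}
U(t)\;=\;W_t^\tau\,U\,W_t\;,\qquad F_s(t)\;=\;W_{2ts}^*\,F_s\,W_{2ts}\;,\quad s\in[0,\tfrac12]\;.
\end{equation}
Then $U(t)$ is an odd symmetric unitary, and $(W_t^\tau)^*=\Ii W_t\Ii^{-1}$ gives $R_{U(t)}=W_t^*R_UW_t$. Hence $F_{\frac12}(t)$ commutes with $R_{U(t)}$, and $F_s(t)$ extends to an $R_{U(t)}$-symmetric path starting at $F$. Its $\ZM_2$ flow is that of $F_s$. For $t=\frac12$ its first half is at angle $0$ from $F$, and by symmetry its midpoint is also at angle $0$ from $U(\frac12)^*FU(\frac12)$. Thus $U(\frac12)$ commutes with $F$ modulo compacts, and Theorem~\ref{theo-Z2} applies to it.
\hfill $\Box$

\vspace{.2cm}

The deformation \eqref{eq-deform} also works for families. Let $\Hh=\Kk\oplus\Kk$ carry the structure $\Ii\oplus\Ii$, and let $\Pi$ be the first inclusion. Denote the odd symmetric unitaries on $\Hh$ by $\UM\SM(\Hh)$ and the odd symmetric Fredholm operators on $\Kk$ by $\FM\SM(\Kk)$. Consider, in the norm topology,
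\begin{align*}
\DM&\;=\;\{U\in\UM\SM(\Hh)\;|\;\Pi^*U\Pi\mbox{ is Fredholm}\}\;,\\
\WM&\;=\;\{(U,(F_s))\;|\;U\in\UM\SM(\Hh)\,,\;(F_s)\mbox{ is an }R_U\mbox{-symmetric path with }F_0=F\}\;.
\end{align*}
There are the compression $\kappa:\DM\to\FM\SM(\Kk)$, $\kappa(U)=\Pi^*U\Pi$, and the straight line map $\ell:\DM\to\WM$, $\ell(U)=(U,(L_s))$.

\vspace{.2cm}

The map $T\mapsto\Ii T$ identifies $\FM\SM(\Kk)$ with the real-linear skew-adjoint Fredholm operators that anti-commute with $\imath$. By Atiyah and Singer \cite{AS}, see also \cite[Section~III.10]{LM}, this space is homotopy equivalent to a loop space. Moreover, for compact $X$ the family index is a bijection $\Ind_X:[X,\FM\SM(\Kk)]\to KO^{-2}(X)$ which is additive under direct sums. For a point it is $\Ind_2$.

\begin{theo}
\label{theo-fam}
For every finite CW complex $X$, the maps
$$
[X,\WM]\;\stackrel{\ell_*}{\longleftarrow}\;[X,\DM]\;\stackrel{\kappa_*}{\longrightarrow}\;[X,\FM\SM(\Kk)]
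$$
are bijections. Hence $\SF_X=\Ind_X\circ\kappa_*\circ\ell_*^{-1}:[X,\WM]\to KO^{-2}(X)$ is a complete homotopy invariant. It is the family index of the operators in Theorem~\ref{theo-exact}{\rm (ii)}, and equals $\SF_2$ if $X$ is a point. If all $T_x=\Pi^*U_x\Pi$ are Fredholm and each path of a family $(U_x,(F_{x,s}))$ satisfies \eqref{eq-cond2} with the angle $\theta$ of $T_x$, then
$$
\SF_X\big(U_x,(F_{x,s})\big)\;=\;\Ind_X(T_x)\;.
$$
\end{theo}

That the group $KO^{-2}(X)$ appears is to be expected from the $(1,1)$-periodicity of Real $K$-theory \cite{Ati}. The theorem shows that dilation and compression implement the isomorphism. For the connected components of spaces of symmetric unitaries essentially commuting with a projection, see also \cite{CS}.

\vspace{.2cm}

\noindent {\bf Proof.} Let $\DM_0\subset\DM$ be the subset on which $[F,U]$ is compact, and let $\iota$ be its inclusion.

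\vspace{.1cm}

{\it Step 1: $\iota_*$ and $\ell_*$ are bijective.} Apply \eqref{eq-deform} to a family in $\WM$. It is deformed to a family with $U(\frac12)\in\DM_0$ whose paths are admissible at $\frac12$. By Proposition~\ref{prop-hom} the latter is homotopic to $\ell(U(\frac12))$. Hence $(\ell\iota)_*$ is surjective.

Suppose next that the family is $\ell(U)$ with $U$ in $\DM$. As $U(t)^*FU(t)=R_{U(t)}FR_{U(t)}^{-1}$, conjugation by $W_t$ and Lemma~\ref{lem-angle}(ii) give
$$
\delta\big(F,U(t)^*FU(t)\big)\;=\;\delta(L_t,R_UL_tR_U^{-1})\;=\;\delta(L_t,L_{1-t})\;\leq\;2\theta\;<\;\pi\;.
$$
By Proposition~\ref{prop-line}, $U(t)$ stays in $\DM$, so that $\iota_*$ is surjective. If $U$ lies in $\DM_0$, the same estimate with $\theta=0$ shows that $U(t)$ stays in $\DM_0$.

Now let $U^0$ and $U^1$ be families in $\DM_0$ such that $\ell(U^0)$ and $\ell(U^1)$ are homotopic. Apply \eqref{eq-deform} to this homotopy, viewed as a family over $X\times[0,1]$. This joins $U^0(\frac12)$ to $U^1(\frac12)$ in $\DM_0$, and each $U^i$ is joined to $U^i(\frac12)$ in $\DM_0$ by the preceding paragraph. Hence $(\ell\iota)_*$ is also injective. As $\iota_*$ is surjective, both $\iota_*$ and $\ell_*$ are bijective. It remains to show that $\kappa\iota$ is a weak homotopy equivalence.

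\vspace{.1cm}

{\it Step 2: passage to the Calkin algebra.} Let $\Zz(\Kk)$ and $\Zz(\Hh)$ be the spaces of odd symmetric unitaries in the respective Calkin algebras. The Bartle--Graves theorem \cite{BG} states that a bounded linear surjection of Banach spaces has a continuous right inverse, which can be taken to vanish at $0$. Applied to $q$ on the odd symmetric operators, it shows that $q$ is a homotopy equivalence from $\FM\SM(\Kk)$ onto the odd symmetric invertibles of the Calkin algebra. These retract onto $\Zz(\Kk)$ by $a\mapsto a|a|^{-r}$, $r\in[0,1]$, which preserves odd symmetry because $|a|^\tau=|a^*|$. Thus $\FM\SM(\Kk)\simeq\Zz(\Kk)$, and likewise for $\Hh$.

For fixed $z\in\Zz(\Kk)$, the map $z'\in\Zz(\Kk)\mapsto z\oplus z'\in\Zz(\Hh)$ induces a translation of $KO^{-2}(Y)$ for every compact $Y$. It is therefore bijective on components and on free homotopy classes of maps from spheres. In a loop space the fundamental group acts trivially on the homotopy groups, so this map is a weak equivalence.

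\vspace{.1cm}

{\it Step 3: $\UM\SM(\Hh)$ is weakly contractible and $q:\UM\SM(\Hh)\to\Zz(\Hh)$ is a Serre fibration.} Let $z_0$ and $z$ be odd symmetric unitaries with $\|z-z_0\|<2$, either on $\Hh$ or in the Calkin algebra. From $(z_0^*z)^\tau=z_0(z_0^*z)z_0^*$ one gets
\begin{equation}
\label{eq-root}
z\;=\;a^\tau z_0\,a\;,\qquad a\;=\;(z_0^*z)^{\frac12}\;=\;e^{\imath h}\;,
\end{equation}
where $h=h^*$ depends continuously on $(z_0,z)$ and vanishes for $z=z_0$.

The map $A\mapsto A^\tau A$ from the unitary group to $\UM\SM(\Hh)$ is onto, since a Borel square root of $U=U^\tau$ is again odd symmetric. By \eqref{eq-root} it has local sections. It is thus a principal bundle for the group of unitaries commuting with $\Ii$. The complex and the quaternionic unitary groups are both contractible by Kuiper's theorem \cite{Kui}, so $\UM\SM(\Hh)$ is weakly contractible.

To lift a homotopy $z_{x,s}$ over a cube, subdivide the time interval so that \eqref{eq-root} applies on each piece with $z_0=z_{x,s_n}$. Lift $h$ continuously to a self-adjoint $H$ by the Bartle--Graves theorem, and set $U_{x,s}=(e^{\imath H})^\tau U_{x,s_n}e^{\imath H}$.

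\vspace{.1cm}

{\it Step 4: conclusion.} The set $\DM_0$ is the preimage under $q$ of the diagonal matrices $\Zz(\Kk)\times\Zz(\Kk)\subset\Zz(\Hh)$. By Step~3, the map $U\in\DM_0\mapsto q(\Pi^*U\Pi)\in\Zz(\Kk)$ is therefore a Serre fibration. Its fibre over $z$ is the pullback of $q:\UM\SM(\Hh)\to\Zz(\Hh)$ along the weak equivalence $z'\mapsto z\oplus z'$. This fibre is hence weakly equivalent to $\UM\SM(\Hh)$, which is weakly contractible. The fibration is thus a weak equivalence, and by Step~2 so is $\kappa\iota$. With Step~1 it follows that $\kappa_*$ is bijective.

Step~1 also showed that any family in $\WM$ is homotopic to $\ell(U(\frac12))$. This identifies $\SF_X$ with the family index of $\kappa(U(\frac12))$, and for a point with $\SF_2$ by Theorem~\ref{theo-exact}(ii). Finally, under \eqref{eq-cond2} the family is homotopic to $\ell(U_x)$ by Proposition~\ref{prop-hom}, so that $\SF_X=\Ind_X(T_x)$.
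\hfill $\Box$

\begin{thebibliography}{BCDR}

\bibitem[And]{And} E.~Andruchow, {\sl A note on geodesics of projections in the Calkin algebra}, arXiv:2004.01158.

\bibitem[Ati]{Ati} M.~F.~Atiyah, {\sl $K$-theory and reality}, Quart. J. Math. Oxford {\bf 17}, 367--386 (1966).

\bibitem[AS]{AS} M.~F.~Atiyah, I.~M.~Singer, {\sl Index theory for skew-adjoint Fredholm operators}, Publ. Math. IHES {\bf 37}, 5--26 (1969).

\bibitem[ASS]{ASS} J.~Avron, R.~Seiler, B.~Simon, {\sl The index of a pair of projections}, J. Funct. Anal. {\bf 120}, 220--237 (1994).

\bibitem[BG]{BG} R.~G.~Bartle, L.~M.~Graves, {\sl Mappings between function spaces}, Trans. AMS {\bf 72}, 400--413 (1952).

\bibitem[BW]{BW} B.~Boo\ss-Bavnbek, K.~P.~Wojciechowski, {\sl Elliptic Boundary Problems for Dirac Operators}, (Birkh\"auser, Boston, 1993).

\bibitem[BCDR]{BCDR} C.~Bourne, A.~L.~Carey, K.~van den Dungen, A.~Rennie, {\sl Analytic index theory and spectral flow in real Hilbert $C^*$-modules}, arXiv:2606.31322.

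\bibitem[BCLR]{BCLR} C.~Bourne, A.~L.~Carey, M.~Lesch, A.~Rennie, {\sl The $KO$-valued spectral flow for skew-adjoint Fredholm operators}, J. Topol. Anal. {\bf 14}, 505--556 (2022).

\bibitem[BH]{BH} M.~Braverman, A.~R.~Haj Saeedi Sadegh, {\sl The $\ZM_2$-valued spectral flow of a symmetric family of Toeplitz operators}, arXiv:2409.15534.

\bibitem[Bro]{Bro} L.~G.~Brown, {\sl The rectifiable metric on the set of closed subspaces of Hilbert space}, Trans. AMS {\bf 337}, 279--289 (1993).

\bibitem[CS]{CS} J.-H.~Chung, J.~Shapiro, {\sl Topological classification of insulators: I. Non-interacting spectrally-gapped one-dimensional systems}, arXiv:2306.00268.

\bibitem[DS]{DS} G.~De Nittis, H.~Schulz-Baldes, {\sl Spectral flows of dilations of Fredholm operators}, arXiv:1405.0410.

\bibitem[DoS]{DoS} N.~Doll, H.~Schulz-Baldes, {\sl Skew localizer and $\ZM_2$-flows for real index pairings}, arXiv:2101.09226.

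\bibitem[DR]{DR} K.~van den Dungen, L.~Ronge, {\sl The APS-index and the spectral flow}, arXiv:2004.01085.

\bibitem[Kat]{Kat} T.~Kato, {\sl Perturbation Theory for Linear Operators}, (Springer, Berlin, 1966).

\bibitem[Kui]{Kui} N.~H.~Kuiper, {\sl The homotopy type of the unitary group of Hilbert space}, Topology {\bf 3}, 19--30 (1965).

\bibitem[LM]{LM} H.~B.~Lawson, M.-L.~Michelsohn, {\sl Spin Geometry}, (Princeton University Press, 1989).

\bibitem[Les]{Les} M.~Lesch, {\sl The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators}, arXiv:math/0401411.

\bibitem[Ph1]{Phi1} J.~Phillips, {\sl Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. {\bf 39}, 460--467 (1996).

\bibitem[Ph2]{Phi2} J.~Phillips, {\sl Spectral flow in type I and II factors -- a new approach}, Fields Inst. Commun. {\bf 17}, 137--153 (1997).

\bibitem[PR]{PR} H.~Porta, L.~Recht, {\sl Minimality of geodesics in Grassmann manifolds}, Proc. AMS {\bf 100}, 464--466 (1987).

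\bibitem[Sch]{Sch} H.~Schulz-Baldes, {\sl $\ZM_2$-indices and factorization properties of odd symmetric Fredholm operators}, Doc. Math. {\bf 20}, 1481--1500 (2015).

\end{thebibliography}

\end{document}
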